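\documentclass[11pt]{amsbook}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\intHom}{\underline{\Hom}}
\newcommand{\solid}{{\square}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
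\newtheorem{observation}[theorem]{Observation}

\title{Lectures on the Uniqueness of Solid Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Lectures on the Uniqueness of Solid Modules}

\section*{Preface}

Clausen and Scholze complete condensed abelian groups by making them solid, \cite{Condensed}. These notes show that this choice is essentially forced. An analytic ring structure on $\Z$ either imposes no condition at all, or has the solid free modules on all metrizable profinite sets. There is such a dichotomy over every connected noetherian ring. Under two regularity conditions, we go on to classify the analytic ring structures on all finitely generated domains. In dimension one the nontrivial ones are precisely the Huber pairs, while $\Z[T]$ already carries many others.

We follow the terminology and the set-theoretic conventions of \cite{Condensed}.

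\newpage

\section{Lecture I: Notions of completeness}

Everything below is directed at one question.

\begin{question} In how many ways can a discrete ring $A$, such as $\Z$, be made into an analytic ring?
\end{question}

Rings are commutative and nonzero. An \emph{analytic ring structure} on $A$ is a theory of measures $\cM$ satisfying \cite[Definition 7.4]{Condensed} and normalized by $\cM[\ast]=A$. Its modules will be called \emph{complete}. For any profinite set $S$, we write $\cM[S]$ for the free complete module on $S$. The familiar examples are these:
\begin{enumerate}
\item[{\rm (i)}] The \emph{trivial} structure $\cM[S]=A[S]$, for which all condensed modules are complete.
\item[{\rm (ii)}] The structures $(A,A^+)_\solid$ attached to discrete Huber pairs. For $A=\Z$ there is just one, with free modules $\Z[S]^\solid=\varprojlim_i\Z[S_i]$.
\end{enumerate}

One might expect a large supply between these extremes. Over a $p$-adic field, the liquid theories interpolate between the trivial and the solid one, \cite{Analytic}, \cite{Complex}. One would also like to have such a theory over $\Z$, because solidification destroys $\mathbb R$. Our first theorem rules this out. It makes no hypothesis on the analytic ring structure.

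\begin{theorem}\label{thm:dichotomy} Let $A$ be a noetherian ring with $\Spec A$ connected, equipped with a nontrivial analytic ring structure. Then for every complete module $M$ and every metrizable profinite set $S$, the map
\[
\Hom(\Z[S]^\solid,M)\to M(S)
\]
is bijective.
\end{theorem}

\begin{corollary}\label{cor:Z} Let $\cM$ be any nontrivial analytic ring structure on $\Z$.
\begin{enumerate}
\item[{\rm (i)}] One has $\cM[S]=\Z[S]^\solid$ for all metrizable profinite sets $S$.
\item[{\rm (ii)}] The completion of $\mathbb R$ is zero.
\item[{\rm (iii)}] A metrizable topological abelian group is a complete module if and only if it is an inverse limit of discrete groups.
\end{enumerate}
\end{corollary}

To count structures, we ask that the free modules be controlled by metrizable sets.

\begin{definition} An analytic ring structure is \emph{countably determined} if
\[
\cM[S]\cong\varprojlim_{S\to S'}\cM[S']
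\]
for all extremally disconnected $S$, where $S'$ runs over the metrizable profinite quotients of $S$. It is \emph{tame} if moreover $\cM[S']$ is quasiseparated for all metrizable profinite sets $S'$.
\end{definition}

\begin{corollary}\label{cor:two} There are exactly two countably determined analytic ring structures on $\Z$, the trivial one and the solid one. The same holds for a finite field, and for any ring with connected spectrum that is finitely generated as an abelian group.
\end{corollary}

For larger rings one more datum enters. By a \emph{bornology} $\cB$ on $A$ we mean a collection of subsets, called bounded, that contains the finite ones and is stable under passing to subsets, finite unions, product sets $\{bb'\mid b\in B,b'\in B'\}$, and generated subgroups. It defines a theory of measures
\[
A_\cB[S]=\bigcup_B\varprojlim_i B[S_i]\subset\varprojlim_i A[S_i],
\]
where $B$ runs over the bounded subgroups.

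Let $A$ be a finitely generated domain, with prime ring $k=\Z$ or $\mathbb F_p$. Fix a resolution $F_\bullet\to A$ by finite free $A\otimes_kA$-modules, beginning with the multiplication map $F_0=A\otimes_kA\to A$. A subgroup of $F_n=(A\otimes_kA)^{r_n}$ is called bounded if it lies in $(B\otimes_kB)^{r_n}$ for some bounded subgroup $B$. We say that $\cB$ is \emph{exact} if, for all $n\geq0$, every bounded group of cycles in degree $n$ of the augmented complex lies in the image of a bounded subgroup of $F_{n+1}$.

\begin{theorem}\label{thm:classification} Let $A$ be a finitely generated domain. The trivial structure on $A$ is tame, and $\cB\mapsto A_\cB$ is a bijection from the exact bornologies to the nontrivial tame analytic ring structures.
\end{theorem}

In low dimensions the list can be made explicit.

\begin{theorem}\label{thm:huber}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Let $A$ be a finitely generated domain of dimension one, and let $s$ be the number of nonarchimedean places of its fraction field at which $A$ is unbounded. Then $A$ has exactly $2^s+1$ tame analytic ring structures: the trivial one, and those of the form $(A,A^+)_\solid$.
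\item[{\rm (ii)}] A bornology on $\Z[T]$ is exact if and only if the divided difference
\[
f\mapsto\frac{f\otimes1-1\otimes f}{T\otimes1-1\otimes T}
\]
carries bounded subgroups to bounded subgroups. There are at least continuum many tame structures on $\Z[T]$ that do not come from a Huber pair.
\end{enumerate}
\end{theorem}

For instance, $\mathbb F_p[T]$ and $\Z[1/p]$ each have three tame structures. Valuations do not appear in the definition of an analytic ring; part (i) recovers them from it.

\begin{remark} Earlier work has constructed analytic rings rather than classified them. The solid and liquid examples are due to Clausen--Scholze, and Andreychev, \cite{Andreychev}, embeds complete Huber pairs fully faithfully into analytic rings. We know of no previous determination of the structures on $\Z$ or $\mathbb F_p$.

Several of our tools have classical models. Lemma~\ref{lem:nikodym} follows the gliding hump proof of Nikodym's boundedness theorem, cf.~\cite[Chapter I]{DiestelUhl}. Lemma~\ref{lem:free} is a relative of Rosenthal's lemma, \cite{Rosenthal}, and of Hajnal's free set theorem, \cite{Hajnal}. Exactness of a bornology is a form of the homological epimorphism condition of Taylor, \cite{Taylor}, and Meyer, \cite{Meyer}; in degree zero it imitates Hefer's lemma from complex analysis.
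\end{remark}

\begin{warning} Theorem~\ref{thm:dichotomy} has a conclusion about metrizable sets, but its proof needs large extremally disconnected sets. It is false for the light analytic rings of \cite{AnalyticStacks}. Qin, \cite[Propositions 3.2 and 3.7]{Qin}, constructs a nontrivial light structure on the discrete ring $\Z[q_0,q_1]$ for which $\mathbb R$, with a suitable module structure, is complete. By Lecture III, no such structure exists in the setting of \cite{Condensed}.
\end{warning}

\begin{remark} We do not know whether every analytic ring structure on $\Z$ is countably determined. This is all that separates Corollary~\ref{cor:two} from a classification with no hypothesis.
\end{remark}

\newpage

\section{Lecture II: Admissible measures}

This lecture translates completeness into a calculus of finitely additive measures, and produces a first convergent infinite sum. Only the following properties of complete modules will matter.

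\begin{definition} A \emph{notion of completeness} over $A$ is a full subcategory $\cC$ of condensed $A$-modules that contains $A$, is stable under limits, colimits, and $\intHom(\Z[S],-)$ for extremally disconnected $S$, and whose inclusion has a left adjoint $L$. It is \emph{trivial} if it contains all condensed $A$-modules.
\end{definition}

Every analytic ring structure gives one, by \cite[Proposition 7.5]{Condensed}. Fix such a $\cC$. Images of maps between complete modules are complete, and so are preimages of complete submodules under such maps. If $M$ is complete and $N$ is any condensed $A$-module, then $\intHom_A(N,M)$ is complete and equals $\intHom_A(LN,M)$. Hence a bilinear map $N\times N'\to M$ extends uniquely to $LN\times LN'$.

Let $S$ be a locally profinite set, with one-point compactification $S^+=S\cup\{\infty\}$. Write $C_c(S)$ for the locally constant functions $S\to A$ of compact support, and put
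\[
P(S)=A[S^+]/A[\infty],\qquad V(S)=\intHom_A(C_c(S),A).
\]
The module $V(S)$ is complete. Its elements are the \emph{measures} on $S$, and the Dirac measures, with $\delta_\infty=0$, define a map $P(S)\to V(S)$. For profinite $S$ this is the map $A[S]\to\varprojlim_iA[S_i]$. For a discrete set $X$ one has $V(X)=A^X$.

An \emph{operator} is an $A$-linear map $\mu:C_c(S)\to C_c(T)$, or equivalently a map $P(T)\to V(S)$. We regard it as a family of measures $\mu_t(U)=\mu(1_U)(t)$, for $t\in T$ and $U\subset S$ compact open. These elements of $A$ are the \emph{values} of $\mu$. Call $\mu$ \emph{elementary} if there are an integer $n$ and a finite set $F\subset A$ such that each $\mu_t$ is a sum of at most $n$ terms $c\delta_s$ with $c\in F$.

\begin{lemma}[{cf.~\cite[Proposition 2.1]{Analytic}}]\label{lem:elementary} The map $P(S)\to V(S)$ is injective. An operator factors through $P(S)$ if and only if it is elementary.
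\end{lemma}

\begin{proof} A section of $A[S^+]$ over a profinite set $T$ has, after a finite cover, the form $\sum_jc_j[g_j]$ with $c_j\in A$ and $g_j:T\to S^+$. In particular, families in $P(S)$ are elementary. Suppose that $\sum_jc_j[g_j]$ vanishes in $V(S^+)$. Consider the partitions of the index set in which the $c_j$ sum to zero on each block. To each of them attach the closed subset of $T$ where the $g_j$ agree within blocks. These subsets cover $T$, and the section vanishes on each. This proves injectivity for $S^+$, and the map for $S$ is a retract of the map for $S^+$.

If $\mu$ is elementary, the equation $\mu_t=\sum_jc_j\delta_{s_j}$ defines a closed subset of $T^+\times(F\times S^+)^n$ that surjects onto $T^+$. Over this cover, $\mu$ comes from $P(S)$.
\end{proof}

\begin{definition} Let $\oM(S)\subset V(S)$ be the image of $LP(S)$; it is the smallest complete submodule containing $P(S)$. An operator is \emph{admissible} if the corresponding map $P(T)\to V(S)$ lands in $\oM(S)$.
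\end{definition}

Taking $T$ to be a point defines admissible measures, and in particular admissible elements of $A^X$.

\begin{proposition}\label{prop:rules}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Elementary operators are admissible, as are linear combinations and composites of admissible operators.
\item[{\rm (ii)}] If $\mu:C_c(S)\to C_c(T)$ is admissible, so is $\mu\otimes\mathrm{id}:C_c(S\times S')\to C_c(T\times S')$.
\item[{\rm (iii)}] Let $\widetilde S\to S^+$ be a surjection from a profinite set, and let $T$ be extremally disconnected. Then any admissible operator $C_c(S)\to C_c(T)$ extends to an admissible operator $C_c(\widetilde S)\to C_c(T)$.
\end{enumerate}
\end{proposition}

\begin{proof} In (i), only composites need an argument. If $\mu$ is admissible, the preimage of $\oM(S)$ under the transpose $V(T)\to V(S)$ is complete and contains $P(T)$. So the transpose sends $\oM(T)$ into $\oM(S)$, and this property is stable under composition.

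For (ii), products of measures give a map
\[
V(S)\to\intHom_A(P(S'),V(S\times S')).
\]
The preimage of $\intHom_A(P(S'),\oM(S\times S'))$ is complete and contains $P(S)$, hence contains $\oM(S)$. Now use that $P(T)\otimes_AP(S')\to P(T\times S')$ is surjective.

In (iii), the map $P(\widetilde S)\to P(S)$ is surjective. So is $\oM(\widetilde S)\to\oM(S)$, as $L$ is right exact. Evaluate at $T$.
\end{proof}

\begin{observation}\label{obs:disjoint} Let $\mu$ be an admissible measure on a profinite set, and let $(U_x)_{x\in X}$ be pairwise disjoint clopen subsets. Then $(\mu(U_x))_x\in A^X$ is admissible, because the operator $1_x\mapsto1_{U_x}$ is elementary.
\end{observation}

The support of a measure is the set of points all of whose neighborhoods contain a clopen set of nonzero measure. A measure of finite support is a linear combination of Dirac measures. A measure of infinite support is nonzero on infinitely many disjoint clopen sets.

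\begin{lemma}\label{lem:nikodym} Let $S$ be extremally disconnected, $T$ profinite, and $\mu:C_c(S)\to C_c(T)$ an operator such that every $\mu_t$ has finite support. Then $\mu$ is elementary.
\end{lemma}

\begin{proof} Disjoint open subsets of $S$ have disjoint clopen closures, \cite{Gleason}. Therefore, given disjoint clopen sets $W_n$ and points $t_n\in T$, we can pass to a subsequence for which
\begin{equation}\label{eq:hump}
\supp\mu_{t_n}\cap\overline{\bigcup_{m>n}W_m}=\emptyset\quad\text{for all }n.
\end{equation}
Namely, having kept the index $n$, split the remaining later indices into $|\supp\mu_{t_n}|+1$ infinite parts. For one part, the closure of the union of the $W_m$ misses the support, and we continue inside that part.

First we bound the size of the supports. Call a clopen set $W$ large if $|W\cap\supp\mu_t|$ is unbounded in $t$, and suppose that $S$ is large. A large set can be split into two clopen sets, each containing at least $n$ points of the support of one $\mu_{t_n}$. One of the two is large; call the other $W_n$, and continue inside the large one. After arranging \eqref{eq:hump} and renumbering, choose disjoint clopen sets $W_{n,1},\ldots,W_{n,n}\subset W_n$ with $\mu_{t_n}(W_{n,j})\neq0$. For each $j$, choose $U_{n,j}\in\{\emptyset,W_{n,j}\}$ recursively in $n\geq j$ so that
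\[
\mu_{t_n}(U_{j,j}\cup\ldots\cup U_{n,j})\neq0.
\]
The clopen sets $U_j=\overline{\bigcup_nU_{n,j}}$ are disjoint, and $\mu_{t_n}(U_j)\neq0$ for $n\geq j$ by \eqref{eq:hump}. Each function $t\mapsto\mu_t(U_j)$ is locally constant. So at a cluster point $t$ of the $t_n$ we have $\mu_t(U_j)\neq0$ for all $j$, which contradicts the hypothesis.

Next we show that $\mu$ has finitely many values. This time call $W$ large if the $\mu_t(U)$ with $t\in T$ and $U\subset W$ form an infinite set, and suppose that $S$ is large. For a fixed clopen set $W$, the function $\mu_t(W)$ takes finitely many values. So a large set can be split into two clopen sets whose measures, for a suitable $t$, both avoid any prescribed finite subset of $A$. Again one of the two is large. We thus find disjoint $W_n$ and points $t_n$ with
\[
\mu_{t_n}(W_n)\notin G_n-G_n,
\]
where $G_n$ is the finite set of all $\mu_t(W)$ with $t\in T$ and $W$ a union of some of the $W_m$, $m<n$. Restrict to a set of indices satisfying \eqref{eq:hump}, and let $U$ be the closure of the union of these $W_n$. For such indices $m<n$, we have $\mu_{t_m}(U)\in G_n$ and $\mu_{t_n}(U)\notin G_n$. Then $\mu_t(U)$ takes infinitely many values, which is impossible.
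\end{proof}

\begin{proposition}\label{prop:sequence} If $\cC$ is nontrivial, some admissible element of $A^\N$ has no zero entry.
\end{proposition}

\begin{proof} Otherwise, by Observation~\ref{obs:disjoint}, all admissible measures on profinite sets have finite support. Lemmas~\ref{lem:elementary} and~\ref{lem:nikodym} then give $\oM(S)=A[S]$ for extremally disconnected $S$. So these modules are complete, and they generate all condensed $A$-modules under colimits.
\end{proof}

\newpage

\section{Lecture III: The dichotomy}

We now prove Theorem~\ref{thm:dichotomy}. The idea is that a countable sum, lifted to a big extremally disconnected set, yields sums of arbitrarily large cardinality. Once the cardinality exceeds that of $A$, coefficients have to repeat.

\begin{proposition}\label{prop:large} Let $\cC$ be a nontrivial notion of completeness over any ring $A$, and let $\lambda$ be an infinite regular cardinal. Then some admissible element of $A^\lambda$ has no zero entry.
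\end{proposition}

The proof uses a combinatorial lemma, established in the appendix to this lecture. An ideal of sets is a nonempty family stable under subsets and finite unions.

\begin{lemma}\label{lem:free} Let $\lambda$ be an infinite regular cardinal and $\kappa$ its successor. For each $i<\kappa$, let $\mathcal I_i$ be an ideal of subsets of $\kappa$ such that there are no $\lambda$ pairwise disjoint sets outside $\mathcal I_i$. Then there is a subset $I\subset\kappa$ of cardinality $\lambda$ with $I\setminus\{i\}\in\mathcal I_i$ for all $i\in I$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:large}] Suppose not. Then no admissible measure on a profinite set is nonzero on $\lambda$ disjoint clopen sets. Let $a=(a_n)\in A^\N$ be as in Proposition~\ref{prop:sequence}, and let $\kappa$ be the successor of $\lambda$. The operator
\[
a\otimes\mathrm{id}:C_c(\N\times\beta\kappa)\to C_c(\beta\kappa)
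\]
is admissible. Extend it along the surjection $\beta(\N\times\kappa)\to(\N\times\beta\kappa)^+$ by Proposition~\ref{prop:rules}~(iii). This gives admissible measures $\mu_t$, $t\in\beta\kappa$, defined on all subsets of $\N\times\kappa$, with
\[
\mu_i(\{(n,i)\})=a_n\quad\text{for }i\in\kappa.
\]
Let $\mathcal I_i$ consist of those $J\subset\kappa$ such that $\mu_i$ vanishes on all subsets of $\N\times J$. These ideals satisfy the hypothesis of Lemma~\ref{lem:free}; let $I$ be the resulting set.

Enumerate the finite subsets of $\lambda$ as $(E_i)_{i\in I}$, and choose injections $e_i:E_i\to\N$. The sets
\[
U_\xi=\{(e_i(\xi),i)\mid i\in I,\ \xi\in E_i\},\qquad\xi<\lambda,
\]
are pairwise disjoint. If $\xi\in E_i$, then $U_\xi$ consists of the point $(e_i(\xi),i)$ and a subset of $\N\times(I\setminus\{i\})$, so
\[
\mu_i(U_\xi)=a_{e_i(\xi)}\neq0.
\]
Thus the clopen sets $\{t\in\beta\kappa\mid\mu_t(U_\xi)\neq0\}$ have the finite intersection property. For $t$ in their intersection, $\mu_t$ is nonzero on $\lambda$ disjoint sets, a contradiction.
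\end{proof}

For the rest of the lecture, $A$ is noetherian with connected spectrum, and $\cC$ is nontrivial.

\begin{proposition}\label{prop:one} For every set $X$, the constant family $\one\in A^X$ is admissible.
\end{proposition}

\begin{proof} The elements $c\in A$ for which $c\one\in A^X$ is admissible form an ideal. Restriction to a subset of $X$ preserves admissibility, so this ideal decreases as $|X|$ grows. It therefore equals a fixed ideal $\fa$ for all sufficiently large $X$. Fix an infinite regular cardinal $\lambda>|A|$ in this range. An admissible element of $A^\lambda$ takes each value outside $\fa$ fewer than $\lambda$ times. By regularity,
\begin{equation}\label{eq:most}
\text{an admissible element of $A^\lambda$ has fewer than $\lambda$ entries outside $\fa$.}
\end{equation}

Suppose that $\fa\neq A$. The complete modules killed by $\fa$ form a notion of completeness $\cC'$ over $A/\fa$. Put $N=LP(\lambda)$. The corresponding object for $\cC'$ is $N/\fa N$, so the admissible elements of $(A/\fa)^\lambda$ are the reductions of those of $A^\lambda$. By \eqref{eq:most} and Proposition~\ref{prop:large}, $\cC'$ is trivial. In particular $\fa\neq0$, and
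\[
N(\ast)/\fa N(\ast)=\bigoplus_\lambda A/\fa\subset(A/\fa)^\lambda.
\]
Given $c\in\fa$, lift $c\one$ to $z\in N(\ast)$. The displayed inclusion shows that $z$ is a finite sum $\sum_jc_jz_j$ with $c_j\in\fa$ and $z_j\in N(\ast)$. By \eqref{eq:most}, there is a coordinate at which the images of all $z_j$ in $A^\lambda$ lie in $\fa$. Reading off this coordinate gives $c\in\fa^2$.

So $\fa=\fa^2$. Being finitely generated, $\fa$ is generated by an idempotent. As $\fa\neq0,A$, this contradicts connectedness.
\end{proof}

Admissibility only sees the image of $LP(X)$ in $A^X$. A second use of large sets gives control of $LP(\N)$ itself. Addition on $\N^+$ makes $P(\N)$ a commutative ring, with unit $[0]$. Multiplication by $t=[1]$ is the shift.

\begin{proposition}\label{prop:shift} The element $1-t$ is invertible in the ring $LP(\N)$.
\end{proposition}

\begin{proof} Let $\ell^\infty=\bigcup_FF^\N\subset A^\N$, where $F$ runs over the finite subsets of $A$. Write $\epsilon:LP(\N)\to L\ell^\infty$ for the map induced by the inclusion. We first find $\sigma\in LP(\N)(\ast)$ with $\epsilon(\sigma)=\one$.

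Take an uncountable set $X$ with $|X|>|A|$, and lift $\one\in A^X$ to $\sigma_X\in LP(X)(\ast)$. For a family $F=(F_x)_{x\in X}$ of finite subsets of $A$ containing $0$ and $1$, let $N_F\subset A^X$ be the condensed submodule generated by $\prod_xF_x$. It contains $P(X)$ and $\one$. The complete module $A^X$ is the filtered union of the $N_F$, so
\[
A^X=L(A^X)=\varinjlim_FLN_F.
\]
Hence $\sigma_X$ and $\one$ agree in some $LN_F$. The function $x\mapsto F_x$ is constant on a subset of $X$ that we may identify with $\N$. Projection to these coordinates maps $P(X)$ to $P(\N)$ and $N_F$ to $\ell^\infty$. The image $\sigma$ of $\sigma_X$ has the required property.

Next, $\epsilon$ is injective. By Lemma~\ref{lem:elementary}, $P(\N)$ is an ideal in $\ell^\infty$ for the \emph{pointwise} product. This product extends to a pairing
\[
\langle-,-\rangle:L\ell^\infty\times LP(\N)\to LP(\N).
\]
It satisfies $\langle\one,z\rangle=z$ and $\langle\epsilon z,z'\rangle=\langle\epsilon z',z\rangle$, as both identities hold before applying $L$. Therefore
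\[
z=\langle\epsilon\sigma,z\rangle=\langle\epsilon z,\sigma\rangle,
\]
and $\epsilon$ has a retraction.

Finally, the shift extends to $\ell^\infty$, where $(1-t)\one=[0]$. As $\epsilon$ is injective, $(1-t)\sigma=[0]$.
\end{proof}

To conclude, we quote the description of light solid groups by null sequences.

\begin{theorem}[{Clausen--Scholze, \cite{AnalyticStacks}; see \cite[Section 3]{RC}}]\label{thm:light} Let $M$ be a light condensed abelian group, that is, an abelian sheaf on metrizable profinite sets. Assume that $1-t$ acts invertibly on $\intHom(\Z[\N^+]/\Z[\infty],M)$. Then $\Hom(\Z[S]^\solid,M)=M(S)$ for all metrizable profinite $S$, and $\Hom(\mathbb R,M)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}] If $M$ is complete, then
\[
\intHom(\Z[\N^+]/\Z[\infty],M)=\intHom_A(LP(\N),M).
\]
By Proposition~\ref{prop:shift}, Theorem~\ref{thm:light} applies to the restriction of $M$ to metrizable sets. For metrizable $S$, the group $\Z[S]^\solid$ is a countable product of copies of $\Z$, hence a filtered union of metrizable profinite sets $K$. A homomorphism to $M$ is a compatible system of elements of the $M(K)$, with additivity tested on the products $K\times K$. So it depends only on that restriction of $M$.
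\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}] Part (i) follows because $\Z[S]^\solid=V(S)$ is complete. An interval is a quotient of the Cantor set by a closed equivalence relation, so $\Hom(\mathbb R,M)$ too depends only on the restriction of $M$ to metrizable sets. This gives (ii).

In (iii), limits of discrete groups lie in $\cC$. Conversely, let $M$ be a metrizable group in $\cC$. By Proposition~\ref{prop:shift}, every null sequence in $M$ has the form $(y_n-y_{n+1})_n$ for a null sequence $(y_n)_n$, so its series converges. It follows that Cauchy sequences converge. Let $U_n$ be a decreasing basis of symmetric neighborhoods of $0$. If some neighborhood $U$ contained no open subgroup, we could choose for each $n$ finitely many elements of $U_n$ whose sum lies outside $U$. Listing them in order would give a null sequence with divergent series. So $M$ has a basis of open subgroups, and is the limit of its discrete quotients.
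\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}] If $A$ is finitely generated as a group, then $V(S)=A\otimes\Z[S]^\solid$. For a nontrivial structure, Theorem~\ref{thm:dichotomy} gives $\cM[S']=V(S')$ for metrizable $S'$. As $V(S)=\varprojlim_{S'}V(S')$, the structure is countably determined if and only if it is $(A,\Z)_\solid$.

It remains to note that the trivial structure is tame, over any ring. Quasiseparatedness follows from Lemma~\ref{lem:elementary}. An operator is elementary precisely when it has finitely many values and, for some $n$, no $\mu_t$ is nonzero on $n$ disjoint clopen sets. A failure of either condition is witnessed by countably many clopen sets, hence on a metrizable quotient.
\end{proof}

\section*{Appendix to Lecture III: Free sets}

\begin{proof}[Proof of Lemma~\ref{lem:free}] Let $i<\kappa$, and let $\delta\leq\kappa$ be an ordinal of cofinality at least $\lambda$. There is an ordinal $\gamma(i,\delta)<\delta$ such that
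\[
[\gamma(i,\delta),\delta')\in\mathcal I_i\quad\text{for all }\delta'<\delta.
\]
Otherwise we could choose, recursively, $\lambda$ consecutive bounded intervals in $\delta$ outside $\mathcal I_i$.

The set $C$ of those $j<\kappa$ with $\gamma(i,\kappa)<j$ for all $i<j$ is closed and unbounded. Its elements of cofinality $\lambda$ form a stationary set, on which $i\mapsto\gamma(i,i)$ is regressive. By Fodor's lemma, \cite[Theorem 8.7]{Jech}, this function has a constant value $\gamma$ on an unbounded set $E$ of such elements. All elements of $E$ exceed $\gamma$. Let $I$ consist of the first $\lambda$ elements of $E$.

Fix $i\in I$. There are fewer than $\lambda$ elements of $I$ below $i$, so they lie in an interval $[\gamma,\delta')$ with $\delta'<i$. The elements of $I$ above $i$ belong to $C$ and are bounded in $\kappa$, so they lie in an interval $[\gamma(i,\kappa),\delta'')$ with $\delta''<\kappa$. Both intervals are in $\mathcal I_i$.
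\end{proof}

\newpage

\section{Lecture IV: Bornologies}

Our next aim is Theorem~\ref{thm:classification}. We begin by extracting a bornology from a nontrivial notion of completeness over a connected noetherian ring $A$. Declare $B\subset A$ to be \emph{bounded} if the tautological element $(b)_{b\in B}\in A^B$ is admissible.

\begin{proposition}\label{prop:bornology} The bounded sets form a bornology $\cB$. Let $S$ be discrete, or profinite and metrizable, and let $T$ be profinite. Then an operator $C_c(S)\to C_c(T)$ is admissible if and only if its set of values is bounded.
\end{proposition}

\begin{proof} For $f\in A^X$, let $D_f$ denote multiplication by $f$ on $C_c(X)$. If $D_f$ is admissible, so is $f=\one\circ D_f$, by Proposition~\ref{prop:one}. Conversely, let $f$ be admissible and $g:Y\to X$ any map. Then $D_{f\circ g}$ is admissible, being the composite
\[
C_c(Y)\to C_c(X\times Y)\xrightarrow{f\otimes\mathrm{id}}C_c(Y),
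\]
where the first operator $1_y\mapsto1_{(g(y),y)}$ is elementary. So the admissibility of $f$, the admissibility of $D_f$, and the boundedness of $f(X)$ are equivalent.

It follows from Proposition~\ref{prop:rules}~(i) that finite sets are bounded, and that boundedness passes to subsets, finite unions and product sets. Let $B$ be bounded and let $X$ be the subgroup it generates. Write each $x\in X$ as a finite sum $\sum_{y\in Y_x}b_y$ with $b_y\in\pm B$, and put $Y=\bigsqcup_xY_x$. Composing the elementary pullback $C_c(X)\to C_c(Y)$ with the admissible measure $(b_y)_y$ shows that $X$ is bounded. So $\cB$ is a bornology.

Let $\mu:C_c(S)\to C_c(T)$ be admissible, and list its values as $\mu_{t_x}(U_x)$, $x\in X$. The diagonal operator with these entries is the composite
\[
C_c(X)\to C_c(X\times S)\xrightarrow{\mathrm{id}\otimes\mu}C_c(X\times T)\to C_c(X).
\]
Here the first map is $1_x\mapsto1_{\{x\}\times U_x}$ and the last is pullback along $x\mapsto(x,t_x)$. Both are elementary, so the values of $\mu$ are bounded.

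Conversely, assume that the values of $\mu$ are bounded. If $S=X$ is discrete, write $\mu(1_x)$ as a finite sum $\sum_{y\in Y_x}b_y1_{T_y}$, with $b_y$ a value of $\mu$ and $T_y\subset T$ clopen. Then $\mu$ is the admissible composite
\[
C_c(X)\to C_c(Y)\xrightarrow{D_b}C_c(Y)\to C_c(Y\times T)\xrightarrow{\one\otimes\mathrm{id}}C_c(T),
\]
where the third map is $1_y\mapsto1_{\{y\}\times T_y}$.

If $S\neq\emptyset$ is metrizable, write $S=\varprojlim_nS_n$ with surjective transition maps and $S_0$ a point. Let $X=\bigsqcup_nS_n$, viewed as a tree. For $x\in X$, let $U_x\subset S$ be the fibre over $x$, and pick $s_x\in U_x$. Define an elementary operator $\theta:C_c(S)\to C_c(X)$ by
\[
(\theta f)(x)=f(s_x)-f(s_{x'}),
\]
where $x'$ is the parent of $x$ and the second term is omitted at the root. By telescoping, $\rho:1_x\mapsto1_{U_x}$ is a left inverse of $\theta$. The operator $\mu\rho$ has bounded values, so it is admissible by the discrete case. Hence so is $\mu=(\mu\rho)\theta$.
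\end{proof}

\begin{corollary}\label{cor:tame} If $A$ is in addition countable, every nontrivial tame structure $\cM$ on $A$ is of the form $A_\cB$.
\end{corollary}

\begin{proof} Let $S$ be metrizable. By the proposition, $\cM[S]\to V(S)$ has image $A_\cB[S]$. The kernel is quasiseparated, so to see that it vanishes it suffices to consider its points $z$. In the notation above, let $r_n:S\to S$ send $U_x$ to $s_x$ for each $x\in S_n$, and let $r_\infty$ be the identity. This is a continuous map $\N^+\times S\to S$, and it induces
\[
\cM[S]\to\intHom(\Z[\N^+],\cM[S]).
\]
The image of $z$ is a map $\N^+\to\cM[S]$ with value $z$ at $\infty$. It vanishes on $\N$, because $r_n$ factors over $S_n$ and $\cM[S_n]=A[S_n]$. Its zero locus is closed by quasiseparatedness, so $z=0$.

For extremally disconnected $S$ we get $\cM[S]=\varprojlim_{S'}A_\cB[S']$. As $A$ is countable, all values of a given operator occur on countably many clopen sets, hence on one metrizable quotient $S'$. So this limit is $A_\cB[S]$.
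\end{proof}

It remains to decide when $A_\cB$ is analytic. From now on $A$ is a finitely generated domain with prime ring $k$, and $\cB$ is any bornology. For $N=A$ or $N=F_n$ and a set $X$, put
\[
N\langle X\rangle=\bigcup_WW^X\subset N^X,
\]
the union over the bounded subgroups $W\subset N$. The ring $A$ acts on $F_n\langle X\rangle$ through the first tensor factor. By N\"obeling's theorem, \cite[Theorem 5.4]{Condensed}, $C(S,\Z)$ has a basis $X$ for every profinite $S$, and then $A_\cB[S]=A\langle X\rangle$.

We work with $(A,\Z)_\solid$-modules, which are the $A$-modules that are solid as groups, \cite[Proposition 7.8]{Condensed}. They have the compact projective generators
\[
G_X=A\otimes_kk^X=\bigcup_EE^X\subset A\langle X\rangle,
\]
where $E\subset A$ runs over finitely generated subgroups. A map $G_X\to G_Y$ is a matrix with entries in one such $E$ and finitely many nonzero entries in each row. It therefore also maps $A\langle X\rangle$ to $A\langle Y\rangle$. So $G_X\mapsto A\langle X\rangle$ extends to a colimit-preserving endofunctor of $(A,\Z)_\solid$-modules. Let $\Lambda$ be its left derived functor, on complexes bounded to the right, and $\eta:\mathrm{id}\to\Lambda$ the natural map. The homology of $\Lambda$ commutes with filtered colimits. Call $C$ \emph{local} if $\eta_C$ is an isomorphism, and put $Q_X=A\langle X\rangle/G_X$.

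\begin{observation}\label{obs:flat} For any flat $k$-module $N$,
\[
\Lambda(A\otimes_kN^X)=\bigcup_B(B\otimes_kN)^X,
\]
and this is a filtered colimit of modules of the form $A\langle Y\rangle$. To see this, write $N^X$ as the filtered union of the products $\prod_xE_x$ of finitely generated submodules $E_x\subset N$. The $E_x$ are free. If $Y$ is the disjoint union of their bases, then $\prod_xE_x=k^Y$ and $\bigcup_B\prod_x(B\otimes_kE_x)=A\langle Y\rangle$. Now pass to the colimit.
\end{observation}

\begin{observation}\label{obs:exact} The modules $A\langle X\rangle$ are local for all $X$ if and only if $\cB$ is exact. Indeed, $F_\bullet\to A$ is a flat resolution over the second factor $A$, so $F_\bullet\otimes_AA\langle X\rangle$ resolves $A\langle X\rangle$. Its terms are finite sums of copies of $A\otimes_kA\langle X\rangle$. By Observation~\ref{obs:flat}, applied to bounded subgroups $N\subset A$,
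\[
\Lambda(A\langle X\rangle)=F_\bullet\langle X\rangle.
\]
The map $\eta:F_\bullet\otimes_AA\langle X\rangle\to F_\bullet\langle X\rangle$ commutes with the augmentations to $A\langle X\rangle$. So locality means that $F_\bullet\langle X\rangle\to A\langle X\rangle$ is a resolution. If $\cB$ is exact, this holds, by lifting cycles one coordinate at a time. For the converse, let $X$ be a bounded group of cycles, and lift the tautological element.
\end{observation}

\begin{observation}\label{obs:orthogonal} If $\cB$ is exact, then $R\Hom_A(Q_X,C)=0$ for every local $C$. In fact, $\Lambda$ turns the inclusion $G_X\to A\langle X\rangle$ into the map
\[
A\langle X\rangle\to F_\bullet\langle X\rangle,\qquad a\mapsto a\otimes1.
\]
This is a section of the augmentation, hence a quasi-isomorphism, and so $\Lambda Q_X=0$. For any $f:Q_X\to C[n]$, the composite $\eta\circ f$ factors through $\Lambda Q_X$. Thus $f=0$.
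\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:classification}] Assume that $\cB$ is exact. Let $C$ be a complex, bounded to the right, whose terms are direct sums of modules $A\langle Y\rangle$. For profinite $T$, the complex $R\intHom(\Z[T],C)$ can be computed termwise, because all $\Z[T\times T']^\solid$ are projective solid groups. Its terms are direct sums of modules
\[
\intHom(\Z[T],A\langle Y\rangle)=\bigcup_B(B\otimes_kC(T,k))^Y.
\]
These are local by Observations~\ref{obs:flat} and~\ref{obs:exact}, and hence so is the complex. Observation~\ref{obs:orthogonal} now gives $R\intHom_A(Q_X,C)=0$. Since $C$ is solid, for every profinite $S$ we obtain
\[
R\intHom_A(A_\cB[S],C)=R\intHom_A(A\otimes\Z[S]^\solid,C)=R\intHom_A(A[S],C).
\]
So $A_\cB$ is analytic, with free module $A_\cB[S]$ on every profinite $S$. It is tame by the last paragraph of the proof of Corollary~\ref{cor:tame}. Taking $S=\N^+$ shows that it is nontrivial and that it determines $\cB$.

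Conversely, assume that $A_\cB$ is analytic. Its complete complexes $C$ are solid, so $R\Hom_A(Q_X,C)=0$ when $X$ is a basis of $C(S,\Z)$ for an extremally disconnected $S$. Passing to retracts, this holds for all $X$, and all $A\langle X\rangle$ are complete. Resolve $A\langle X\rangle$ by sums of modules $G_Y$. Then $\Lambda(A\langle X\rangle)$ is a complex of complete modules, and the cone of $\eta$ is a complex, bounded to the right, of sums of modules $Q_Y$. This cone is complete and has no nonzero maps to complete complexes, so it vanishes. By Observation~\ref{obs:exact}, $\cB$ is exact.

Together with Corollary~\ref{cor:tame}, this proves the bijection. The trivial structure was shown to be tame in Lecture III.
\end{proof}

\newpage

\section{Lecture V: Huber pairs}

In this last lecture we prove Theorem~\ref{thm:huber}. Let $x_1,\ldots,x_r$ generate the domain $A$ as a ring. We say that a bornology has \emph{Hefer's property} if for every bounded subgroup $B$ there is a bounded subgroup $B'$ with
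\begin{equation}\label{eq:hefer}
b\otimes1-1\otimes b\in\sum_{i=1}^r(x_i\otimes1-1\otimes x_i)(B'\otimes_kB')\quad\text{for all }b\in B.
\end{equation}
This much of exactness holds without tameness.

\begin{proposition}\label{prop:hefer} The bornology of any nontrivial notion of completeness over $A$ has Hefer's property.
\end{proposition}

\begin{proof} By Proposition~\ref{prop:bornology}, $A\langle X\rangle=\oM(X)$ is complete for all $X$. By the second assertion of Observation~\ref{obs:flat}, so is $F_0\langle X\rangle$, and hence so is its quotient $N$ by the elements $x_i\otimes1-1\otimes x_i$. The two actions of $A$ on $N$ agree. Therefore the map
\[
A\langle X\rangle\to N,\qquad a\mapsto a\otimes1-1\otimes a
\]
is $A$-linear. Its kernel is complete and contains $P(X)$, so the map is zero. Apply this to the tautological element for $X=B$.
\end{proof}

For curves, we borrow from \cite[Lecture VIII]{Condensed} the idea of comparing $A$ with a ring $A_\infty$ of functions at the boundary.

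\begin{proof}[Proof of Theorem~\ref{thm:huber}~(i)] The fraction field $K$ of $A$ is a global field. Let $\Sigma$ be the set of nonarchimedean places at which $A$ is unbounded. Then $A$ has finite index in the ring $\mathcal O_\Sigma$ of $\Sigma$-integers. If $\Sigma=\emptyset$, we are in the situation of Corollary~\ref{cor:two}, so assume $\Sigma\neq\emptyset$.

For $\Sigma'\subset\Sigma$, let $\cB_{\Sigma'}$ consist of the subsets of $A$ that are bounded at each $v\in\Sigma\setminus\Sigma'$. The subring $A^+=A\cap\mathcal O_{\Sigma'}$ is integrally closed in $A$. It has finite index in $\mathcal O_{\Sigma'}$, so it is finitely generated, and it is unbounded at each $v\in\Sigma'$. The members of $\cB_{\Sigma'}$ are exactly the subsets of finitely generated $A^+$-submodules of $A$. Hence these $2^s$ bornologies are distinct, and $A_{\cB_{\Sigma'}}=(A,A^+)_\solid$. This is analytic by \cite[Theorem 8.13]{Condensed}, and so tame by Lecture IV. It remains to show that any $\cB$ with Hefer's property is one of the $\cB_{\Sigma'}$.

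Let $\Sigma'$ consist of the places at which some member of $\cB$ is unbounded, so that $\cB\subset\cB_{\Sigma'}$. Choose one subgroup $B\in\cB$ that is unbounded at all of them. Put
\[
A_\infty=\prod_{v\in\Sigma}K_v\supset A_\infty^\circ=\prod_{v\in\Sigma}\mathcal O_v.
\]
By the Chinese remainder theorem or Riemann--Roch, $A+A_\infty^\circ$ has finite index in $A_\infty$, and $A$ meets each compact subgroup in a finitely generated group. Choose a compact subgroup $\Omega\supset A_\infty^\circ$ with $A+\Omega=A_\infty$. For each $u\in A_\infty$, pick an ``integer part'' $[u]\in A$ with $u-[u]\in\Omega$. The finitely generated group $E=A\cap(\Omega+\sum_ix_i\Omega)$ contains all elements
\[
[u+u']-[u]-[u']\quad\text{and}\quad x_i[u]-[x_iu].
\]

Take $B'$ as in \eqref{eq:hefer}, and put $B''=k+B+B'+\sum_ix_iB'$. Let $H\in\cB$ be the subgroup generated by $B''E$. For each $u\in A_\infty$ we have a homomorphism
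\[
B''\otimes_kA\to A/H,\qquad a\otimes a'\mapsto a[a'u].
\]
Its source is a subgroup of $A\otimes_kA$, and it kills the right-hand side of \eqref{eq:hefer}. Thus $b[u]-[bu]\in H$ for all $b\in B$. If $u\in A_\infty^\circ$, then $[u]\in E$, so $[bu]\in H$ and $bu\in H+\Omega$. By the choice of $B$, this means that
\[
\prod_{v\in\Sigma'}K_v\subset H+\Omega.
\]
Any member of $\cB_{\Sigma'}$ therefore lies in $H+\Omega'$ for some compact subgroup $\Omega'$. It then lies in $H+(A\cap\Omega')$, which belongs to $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:huber}~(ii)] For $A=\Z[T]$ we may take for $F_\bullet$ the two-term complex given by $T\otimes1-1\otimes T$. Any $z=\sum_jb_j\otimes b_j'$ in the kernel of multiplication satisfies
\[
z=\sum_j(b_j\otimes1-1\otimes b_j)(1\otimes b_j').
\]
So exactness is equivalent to Hefer's property, which is the stated condition on divided differences.

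For the examples, fix a prime $p$ and a real number $\alpha>1$. Let $\cB_\alpha$ consist of the subsets of the groups
\[
B_m=\Big\{\sum_na_nT^n\in\Z[T]\ \Big|\ v_p(a_n)\geq\frac{n^\alpha}m-m\text{ for all }n\Big\},\qquad m\geq1.
\]
This is a bornology, because $i^\alpha+j^\alpha\geq2^{-\alpha}(i+j)^\alpha$. The divided difference of $a_nT^n$ is the sum of the $a_nT^i\otimes T^j$ with $i+j=n-1$. If $0\neq a_nT^n\in B_m$ and $e=\lfloor v_p(a_n)/2\rfloor$, then $p^eT^i$ and $p^eT^j$ lie in $B_{2m}$. So divided differences carry $B_m$ into $B_{2m}\otimes B_{2m}$, and $\cB_\alpha$ is exact.

The set of all $p^{\lceil n^\alpha\rceil}T^n$ lies in $\cB_\alpha$, but not in $\cB_{\alpha'}$ for $\alpha'>\alpha$. So the resulting tame structures are pairwise distinct.

Finally, the bounded sets for $(A,A^+)_\solid$ are those contained in a finitely generated module over a finitely generated subring of $A^+$. In particular, the powers of any element of $A^+$ are bounded. For nonconstant $f$, both the degree of $f^n$ and the valuation of its leading coefficient are linear in $n$, so the powers of $f$ are not bounded for $\cB_\alpha$. The only candidate is thus $A^+=\Z$. It is excluded because $B_1$ is not a finitely generated group.
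\end{proof}

\begin{remark} In both cases Hefer's property alone implied exactness. By Propositions~\ref{prop:bornology} and~\ref{prop:hefer}, we get a statement with no regularity hypothesis. On a finitely generated domain of dimension one, and on $\Z[T]$, every nontrivial analytic ring structure has the same admissible families of measures on metrizable profinite sets as exactly one tame structure.
\end{remark}

\newpage

\end{document}
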